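\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Non-convergence of symmetric Hopfield networks]{Non-convergence of symmetric Hopfield networks with smooth activation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the behavior as $t\to+\infty$ of the Hopfield network
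\[
\dot u=-u+Wg(u)+I,\qquad u\in\R^n,
\]
with a symmetric weight matrix $W$ and a smooth, bounded, increasing activation function $g$. Every solution is known to converge to an equilibrium if the equilibria are isolated or if $g$ is analytic. We prove that convergence fails in general, so that symmetric networks are not absolutely stable. Any sigmoid, for instance $\tanh$, has an arbitrarily small smooth perturbation for which some symmetric network has an open set of non-convergent solutions. Their $\omega$-limit set can be a copy of any compact connected subset of a Euclidean space. We also show that convergence holds throughout a Denjoy--Carleman class of activations if and only if the class is quasianalytic; otherwise it fails with fifteen neurons. As applications, we obtain non-convergence for the sequential and parallel discrete-time networks and for competitive Cohen--Grossberg systems.
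\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the convergence of solutions of the Hopfield network
\begin{equation}\label{H}
\dot u_i=-u_i+\sum_{j=1}^n w_{ij}\,g(u_j)+I_i,\qquad i=1,\dots,n,
\end{equation}
where the matrix $W=(w_{ij})$ is symmetric and the input $I\in\R^n$ is constant. The activation $g$ is a \emph{sigmoid}, by which we mean a bounded function in $C^\infty(\R)$ with $g'>0$.

The use of \eqref{H} as an associative memory rests on the Lyapunov function found by Cohen and Grossberg \cite{CG} and by Hopfield \cite{Hop}. By LaSalle's principle, the $\omega$-limit set of each solution is a connected set of equilibria. Hence each solution converges if the set of equilibria is totally disconnected. For fixed $g$ and $W$, Sard's theorem shows that this is the case for almost every $I$; see \cite{CG,Hirsch}. The argument gives no limit when there is a continuum of equilibria, as in the line attractor models of memory \cite{Seung}.

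Convergence for all values of the parameters is known as absolute stability \cite{CG,FT}. Accordingly, we call a sigmoid $g$ \emph{absolutely stable} if every solution of \eqref{H} converges, for every $n$, every symmetric $W$ and every $I$. Uniqueness of the equilibrium is not required. Forti and Tesi obtained convergence without isolated equilibria for piecewise linear cellular networks in \cite{FT01}. In \cite{FT} they proved absolute stability for analytic nonlinearities, by showing that trajectories have finite length, in the manner of {\L}ojasiewicz \cite{Loj}.

In the other direction, the gradient flow of a smooth function need not converge \cite{PdM,AMA}, and Pol\'a\v{c}ik and Simondon \cite{PS} found the same phenomenon for heat equations with a smooth nonlinearity $f(x,u)$. These examples use the freedom to choose a function of several variables. In \eqref{H} one can choose only finitely many numbers and one monotone function of one variable. Vakulenko \cite{Vak} showed that Hopfield networks without the symmetry condition generate all structurally stable dynamics. Approximation results of that kind cannot produce a non-convergent symmetric network, because almost every change of $I$ restores convergence.

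Thus it has remained undecided, to our knowledge, whether every sigmoid is absolutely stable. We answer this question in the negative. In the statement, a \emph{continuum} is a nonempty compact connected set.

\begin{theorem}\label{main}
Let $g_0$ be a sigmoid, let $J\subset(0,\infty)$ be a nonempty open interval, let $K,m\ge1$ be integers and let $\varepsilon>0$. There exist $n$, a symmetric $n\times n$ matrix $W$ with zero diagonal, and $I\in\R^n$ with the following property. For every continuum $X\subset\R^m$ there is a sigmoid $g$ such that:
\begin{itemize}
\item[(i)] $g-g_0$ is odd, has compact support in $J\cup(-J)$, and $\|g-g_0\|_{C^K(\R)}<\varepsilon$;
\item[(ii)] all solutions of \eqref{H} that start in a certain nonempty open subset of $\R^n$ have the same $\omega$-limit set, and this set is homeomorphic to $X$.
\end{itemize}
In particular, none of these solutions converges if $X$ has more than one point.
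\end{theorem}

The second theorem determines how much regularity restores convergence. Denjoy--Carleman classes are recalled in Section \ref{classes}. We write $\cS$ for the set of sigmoids, with the topology of uniform convergence on $\R$ of each derivative.

\begin{theorem}\label{sharp}
{\rm(1)} All sigmoids in a Denjoy--Carleman class $C^M$ are absolutely stable if and only if $C^M$ is quasianalytic. If it is not, then for every continuum $X\subset\R^m$, conclusion {\rm(ii)} of Theorem \ref{main} holds for an odd sigmoid $g\in C^M$ and a symmetric network with zero diagonal and $n=10m+5$ neurons.

{\rm(2)} The absolutely stable sigmoids form a residual subset of the Baire space $\cS$, and the remaining sigmoids are dense in $\cS$.
\end{theorem}

\begin{remark}
Take $g_0=\tanh$, $J=(1,2)$, $K\ge2$ and $\varepsilon$ small. Then $g$ is odd and strictly concave on $(0,\infty)$, so the usual shape conditions on the activation do not help. Our networks also have two layers with no connections inside a layer, as in bidirectional associative memories \cite{Kosko}. With $X=[0,1]$, Theorem \ref{sharp} gives a non-convergent network of fifteen neurons. We do not claim that this number is minimal.
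\end{remark}

\begin{remark}
The new part of Theorem \ref{sharp} is non-convergence. Its two convergence statements are short consequences of theorems of Kurdyka \cite{Kur}, Rolin, Speissegger and Wilkie \cite{RSW}, and Le Gal \cite{LeGal}. They show that the perturbation in Theorem \ref{main} cannot be taken generic.
\end{remark}

Section \ref{prel} collects the facts that we need about the energy, the function classes and two-layer networks. In Section \ref{model} we build a potential from one-variable functions of linear forms, and we determine the limit sets of its descent sequences. Section \ref{proof1} realizes this potential exactly in a network and proves Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{proof2}. Section \ref{appl} treats discrete-time and competitive networks.

\section{Preliminaries}\label{prel}

The letters $c$ and $C$ denote positive constants that may change from line to line.

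\subsection{The energy and descent sequences}

For a sigmoid $g$, put $\Gamma(s)=\int_0^sg$. Let $G$ be the Legendre transform of $\Gamma$, defined on the open interval $g(\R)$ by
\begin{equation}\label{leg}
G(g(s))=s\,g(s)-\Gamma(s).
\end{equation}
Then $G'=g^{-1}$ and $G''>0$. The functions associated in this way with $g_0$ and $g_1$ are written $\Gamma_0,G_0$ and $\Gamma_1,G_1$. In terms of the outputs $v_i=g(u_i)$, equation \eqref{H} reads
\begin{equation}\label{grad}
\dot v=-B(v)\nabla E(v),\qquad E(v)=\sum_{i=1}^nG(v_i)-\frac12\,v\cdot Wv-I\cdot v,
\end{equation}
with $B(v)=\diag(1/G''(v_i))$. Fix
\[
s_0>\max_i\Big(|I_i|+\sup|g|\sum_j|w_{ij}|\Big),\qquad Q=g([-s_0,s_0])^n.
\]
By \eqref{H}, the compact cube $Q$ is forward invariant and every solution enters it. All critical points of $E$ lie in the interior of $Q$.

\begin{definition}\label{desc}
Let $\Lambda\ge1$. A sequence $(x_k)_{k\ge0}$ in the domain of a smooth function $E$ is a \emph{$\Lambda$-descent sequence} if, for all $k$,
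\begin{equation}\label{D}
|x_{k+1}-x_k|\le\Lambda|\nabla E(x_k)|,\qquad E(x_{k+1})\le E(x_k)-\Lambda^{-1}|\nabla E(x_k)|^2.
\end{equation}
\end{definition}

Conditions of this type are standard in optimization; compare \cite{AMA}.

\begin{lemma}\label{flow}
There is $\Lambda$ such that, for every solution of \eqref{grad} with $v(0)\in Q$, the sequence $(v(k))_{k\ge0}$ is a $\Lambda$-descent sequence, and $|v(t)-v(k)|\le\Lambda|\nabla E(v(k))|$ for $k\le t\le k+1$.
\end{lemma}

\begin{proof}
The vector field in \eqref{grad} has bounded derivative on $Q$, so $|\ddot v|\le C|\dot v|$. Hence $|\dot v(t)|$ and $|\dot v(k)|$ are comparable for $k\le t\le k+1$. Moreover, on $Q$ the quantities $|\dot v|$ and $|\nabla E(v)|$ are comparable, and $\frac{d}{dt}E(v)\le-c|\dot v|^2$. Integration in $t$ gives the claims.
\end{proof}

\subsection{Function classes}\label{classes}

Let $M=(M_k)_{k\ge0}$ be a nondecreasing, logarithmically convex sequence with $M_0=1$ and $\sup_{k\ge1}(M_{k+1}/M_k)^{1/k}<\infty$. The \emph{Denjoy--Carleman class} $C^M$ consists of the smooth functions $f$ on open intervals that satisfy, on each compact subinterval, a bound $|f^{(k)}|\le C^{k+1}k!\,M_k$ for all $k$. It contains the analytic functions. It is closed under sums, products, composition, differentiation, integration, and inversion of functions with nonvanishing derivative; see \cite{BM}.

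The class is \emph{quasianalytic} if its members are determined by their Taylor series at one point. By the Denjoy--Carleman theorem, this means that $\sum_kM_k/((k+1)M_{k+1})=\infty$. A class that is not quasianalytic, such as a Gevrey class of order greater than one, contains cutoff functions \cite[Sections 1.3 and 1.4]{Hor}.

From now on, $\cC$ is either $C^\infty$ or a Denjoy--Carleman class that is not quasianalytic. We fix an even function $\phi\in\cC$ with $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We write $\phi_\eta(x)=\phi(x/\eta)$.

\subsection{Two-layer networks}

\begin{definition}\label{layer}
Let $d,N\ge1$, let $\ell\in\R^d$, and let $(a_j,b_j)\in\R^d\times\R$ be a finite family, with repetitions allowed. Put $v_*=g(0)$. The corresponding \emph{two-layer network} has a first layer of neurons $(i,\sigma)$, where $1\le i\le d$ and $1\le\sigma\le N$, and a second layer with one neuron for each $j$. Its weights and inputs are
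\[
w_{(i,\sigma),j}=w_{j,(i,\sigma)}=\frac{(a_j)_i}{N},\qquad I_{(i,\sigma)}=\frac{\ell_i}{N},\qquad I_j=b_j-v_*\sum_{i=1}^d(a_j)_i,
\]
and all other weights are zero.
\end{definition}

We denote the outputs of the two layers by $v_{i\sigma}$ and $z_j$, and set
\[
\bar v_i=\frac1N\sum_{\sigma}v_{i\sigma},\qquad y_i=\bar v_i-v_*,\qquad s_j(y)=b_j+a_j\cdot y.
\]
Thus $s_j(y)$ is the total input $(Wv+I)_j$ of neuron $j$. The \emph{reduced energy} of the network is
\begin{equation}\label{red}
V(y)=N\sum_{i=1}^dG(v_*+y_i)-\sum_j\Gamma(s_j(y))-\ell\cdot y.
\end{equation}

\begin{lemma}\label{split}
Up to an additive constant, $E=V(y)+R$, where $R$ is smooth and, on each compact subset of $g(\R)^n$, is bounded above and below by positive multiples of
\[
\sum_{i,\sigma}(v_{i\sigma}-\bar v_i)^2+\sum_j\big(z_j-g(s_j(y))\big)^2.
\]
\end{lemma}

\begin{proof}
Up to a constant, \eqref{grad} gives
\[
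E=\sum_{i,\sigma}G(v_{i\sigma})+\sum_j\big(G(z_j)-z_js_j(y)\big)-\ell\cdot y.
\]
Let $\Delta(v,w)=G(v)-G(w)-G'(w)(v-w)$. By \eqref{leg}, $\Delta(z,g(s))=G(z)+\Gamma(s)-zs$. Subtracting \eqref{red}, we find
\[
R=\sum_{i,\sigma}\Delta(v_{i\sigma},\bar v_i)+\sum_j\Delta\big(z_j,g(s_j(y))\big).
\]
The bounds follow from Taylor's formula and $G''>0$.
\end{proof}

\section{Limit sets of descent sequences for a model potential}\label{model}

Fix a continuum $X\subset\R^m$. After a dilation, we assume that it lies in the closed unit ball. From now on
\[
d=2m+2,\qquad L=8m+3,\qquad \xi=(r,p,q,\theta)\in\R\times\R\times\R^m\times\R^m=\R^d.
\]

\subsection{Construction of the potential}

We first encode $X$ in a ratio of flat functions. We use ever smaller terms that accumulate at the edge of a flat interval, each of which dominates at its own scale. This device is not new; see \cite{BWXZZ} for a version of it in an eigenvalue problem.

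\begin{lemma}\label{alpha}
There are functions $\alpha_0,\alpha_1,\dots,\alpha_m\in\cC$ on $\R$, vanishing on $(-\infty,0]$, such that, with $\alpha=(\alpha_1,\dots,\alpha_m)$:
\begin{itemize}
\item[(1)] $\alpha_0$ is convex, $\alpha_0'>0$ on $(0,\infty)$, and $|\alpha'|\le\alpha_0'\le\frac12$ on $\R$;
\item[(2)] the set of cluster points of $\gamma(r)=\alpha(r)/\alpha_0(r)$ as $r\to0^+$ is $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $X$ is compact and connected, for each $k$ there is a finite chain in $X$, with steps at most $1/k$, that starts and ends at a fixed base point and visits a $(1/k)$-net of $X$. Joining these chains gives a sequence $\vartheta_j\in X$ with $|\vartheta_{j+1}-\vartheta_j|\to0$ whose set of accumulation points is $X$.

Translate $\phi$ so that the left endpoint of its support is $0$, and normalize its integral to be $1$. Integrating twice from $0$ gives a convex function $\chi\in\cC$ with $\chi=0$ on $(-\infty,0]$ and $0<\chi'\le1$ on $(0,\infty)$. Choose positive numbers $\epsilon_j$ inductively so that
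\[
\epsilon_1=\frac14,\qquad\epsilon_{j+1}\le\frac{\epsilon_j}2,\qquad\epsilon_{j+2}\le\frac{\epsilon_{j+1}}{j}\,\chi\Big(\frac1j-\frac1{j+1}\Big),
\]
and set
\[
\alpha_0(r)=\sum_{j\ge1}\epsilon_j\,\chi\Big(r-\frac1j\Big),\qquad\alpha(r)=\sum_{j\ge1}\epsilon_j\,\chi\Big(r-\frac1j\Big)\vartheta_j.
\]
On a compact interval, these translates of $\chi$ satisfy the same derivative bounds. Since $\sum\epsilon_j\le\frac12$, the sums belong to $\cC$ and satisfy (1).

Let $j\ge2$ and $\frac1j\le r\le\frac1{j-1}$. Then $\gamma(r)$ is a convex combination of the points $\vartheta_i$ with $i\ge j$. We have $\chi\le1$ on $[0,1]$ and $\alpha_0(r)\ge\epsilon_{j+1}\chi(\frac1j-\frac1{j+1})$. Hence the indices $i\ge j+2$ have total weight at most $2\epsilon_{j+2}/\alpha_0(r)\le2/j$. It follows that
\[
|\gamma(r)-\vartheta_j|\le|\vartheta_{j+1}-\vartheta_j|+4/j,
\]
which proves (2).
\end{proof}

Note that $|\gamma|\le1$. For $0\le k\le m$, let $A_k(r)=\int_0^r(s+\alpha_k(s))\,ds$. Since $\frac12\le A_k''\le\frac32$, the Legendre transform $A_k^*$ is defined on $\R$, belongs to $\cC$, and satisfies $\frac23\le(A_k^*)''\le2$. Consider the gap in Young's inequality,
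\[
D_k(r,w)=A_k(r)+A_k^*(r+w)-r(r+w).
\]
As a function of $w$, it attains its minimum $0$ where $r+w=A_k'(r)$, that is, at $w=\alpha_k(r)$. Therefore
\begin{equation}\label{gap}
\tfrac13(w-\alpha_k(r))^2\le D_k(r,w)\le(w-\alpha_k(r))^2,\qquad|\partial_wD_k(r,w)|\ge\tfrac23|w-\alpha_k(r)|.
\end{equation}
With $h=\alpha_0^4$, we define the model potential
\begin{equation}\label{VX}
V_X(\xi)=h(r)+D_0(r,p)+\sum_{k=1}^mD_k(r,q_k)+|q-p\theta|^2.
\end{equation}
For $r>0$, the last three terms vanish together exactly when $(p,q,\theta)=(\alpha_0(r),\alpha(r),\gamma(r))$. The term $h$ will drive $r$ to zero along this curve. The next lemma is the reason why $V_X$ can be realized in a network.

\begin{lemma}\label{ridge}
There are vectors $\nu_1,\dots,\nu_L$ that span $\R^d$ and depend only on $m$, and functions $f_1,\dots,f_L\in\cC$ on $\R$, such that $V_X(\xi)=\sum_{l=1}^Lf_l(\nu_l\cdot\xi)$.
\end{lemma}

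\begin{proof}
Take the linear forms $r$, $p$, $r+p$ and, for $1\le k\le m$,
\[
q_k,\quad\theta_k,\quad r+q_k,\quad p+q_k,\quad q_k+\theta_k,\quad p+\theta_k,\quad p-\theta_k,\quad p+q_k+\theta_k.
\]
Expand $|q-p\theta|^2$ in \eqref{VX} and use the identities
\begin{align*}
2r(r+w)&=r^2+(r+w)^2-w^2,\\
6pq_k\theta_k&=(p+q_k+\theta_k)^3-(p+q_k)^3-(p+\theta_k)^3-(q_k+\theta_k)^3+p^3+q_k^3+\theta_k^3,\\
12p^2\theta_k^2&=(p+\theta_k)^4+(p-\theta_k)^4-2p^4-2\theta_k^4.\qedhere
\end{align*}
\end{proof}

\subsection{Descent along the valley}

\begin{definition}\label{valley}
A smooth function $E$ on an open subset of $\R^n$ \emph{has a valley over $X$} if there are affine coordinates $x=(\xi,\zeta)\in\R^d\times\R^{n-d}$ and a smooth map $\zeta^*:\{|\xi|<2\}\to\R^{n-d}$ with the following property. The domain of $E$ contains the set
\[
\cK=\{(\xi,\zeta^*(\xi)):\ \xi=(0,0,0,\theta),\ \theta\in X\},
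\]
and in a neighborhood of $\cK$,
\begin{equation}\label{normal}
E=E_0+\mu V_X(\xi)+R(\xi,\zeta),\qquad c|\zeta-\zeta^*(\xi)|^2\le R\le C|\zeta-\zeta^*(\xi)|^2,
\end{equation}
where $E_0\in\R$ and $\mu>0$ are constants. For small $r>0$ we then write
\[
\xi(r)=(r,\alpha_0(r),\alpha(r),\gamma(r)),\qquad\pi(r)=\big(\xi(r),\zeta^*(\xi(r))\big).
\]
\end{definition}

The set $\cK$ is homeomorphic to $X$ and consists of local minima of $E$. By Lemma \ref{alpha}, it is the set of cluster points of $\pi(r)$ as $r\to0^+$.

\begin{proposition}\label{trace}
Suppose that $E$ has a valley over $X$, and let $\Lambda\ge1$. There is an open set $\cT$, containing $\pi(r)$ for all small $r>0$, such that every $\Lambda$-descent sequence with $x_0\in\cT$ is bounded, satisfies $\nabla E(x_k)\to0$, and has $\cK$ as its set of accumulation points.
\end{proposition}

An affine change of coordinates, or multiplication of $E$ by a positive constant, only changes the value of $\Lambda$ in \eqref{D}. We may therefore work in the coordinates $(\xi,\zeta)$, with $E_0=0$ and $\mu=1$. Put $\Phi=E-h(r)$, so that $\Phi\ge0$ near $\cK$.

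By \eqref{normal}, on the graph of $\zeta^*$ near $\cK$ we have $\nabla R=0$, and $\nabla_\zeta^2R$ is uniformly positive definite. Let $\cN$ be the open $\delta$-neighborhood of $\cK$. For a small fixed $\delta$, Taylor's formula gives, on $\cN$,
\begin{equation}\label{basic}
\sqrt R+|\nabla R|\le C|\zeta-\zeta^*(\xi)|\le C|\nabla_\zeta R|,\qquad|\nabla\Phi|\le C\sqrt\Phi.
\end{equation}
For the last inequality, note that $\Phi$ is nonnegative with bounded second derivatives on the $2\delta$-neighborhood of $\cK$. Thus $0\le\Phi(x)-s|\nabla\Phi(x)|+Cs^2$ for $x\in\cN$ and $0\le s\le\delta$, and one takes $s$ to be a small multiple of $\sqrt{\Phi(x)}$, or lets $s\to0$ if $\Phi(x)=0$.

For a small $r_0>0$, define the open set
\[
\cT=\{x\in\cN:\ E(x)<2h(r),\ E(x)<h(r_0)\}.
\]
Since $E\ge h(r)\ge0$, on $\cT$ we have $0<r<r_0$ and $\Phi<h(r)$. Also $\pi(r)\in\cT$ for all small $r>0$, because $\Phi(\pi(r))=0$. In the next two lemmas the constants $C$ do not depend on $r_0$.

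\begin{lemma}[Estimates in $\cT$]\label{est}
Let $r_0$ be small, let $x\in\cT$, and put $a=\alpha_0(r)$. Then
\begin{align}
|x-\pi(r)|&\le Ca,\label{e1}\\
|\nabla E(x)|&\le Ca^2,\label{e2}\\
a\sqrt{\Phi(x)}+a\,h'(r)&\le C|\nabla E(x)|.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We have $0<a\le r_0/2$ and $\Phi<a^4$. By \eqref{gap}, \eqref{VX} and \eqref{normal},
\[
|p-a|+|q-\alpha(r)|+|q-p\theta|+|\zeta-\zeta^*(\xi)|\le Ca^2.
\]
In particular $p\ge a/2$. Since $\theta$ is bounded on $\cN$, the identity
\[
a(\theta-\gamma(r))=(a-p)\theta+(p\theta-q)+(q-\alpha(r))
\]
gives $|\theta-\gamma(r)|\le Ca$, and \eqref{e1} follows. Estimate \eqref{e2} follows from \eqref{basic} and $h'(r)\le2a^3$.

To prove \eqref{e3}, write $\mathcal G=|\nabla E(x)|$. Since $\nabla_\zeta E=\nabla_\zeta R$, we get from \eqref{basic} that $\sqrt R+|\nabla R|\le C\mathcal G$. Hence $|\nabla V_X|\le C\mathcal G$. Now
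\begin{gather*}
\nabla_\theta V_X=-2p(q-p\theta),\\
\partial_{q_k}V_X=\partial_wD_k(r,q_k)+2(q_k-p\theta_k),\qquad
\partial_pV_X=\partial_wD_0(r,p)-2\theta\cdot(q-p\theta).
\end{gather*}
The first formula and $p\ge a/2$ give $|q-p\theta|\le C\mathcal G/a$. The other two, together with \eqref{gap}, then give $|q-\alpha(r)|+|p-a|\le C\mathcal G/a$. Using \eqref{gap} again, we obtain $\sqrt\Phi\le C\mathcal G/a$. Finally,
\[
h'(r)\le\mathcal G+|\nabla\Phi|\le\mathcal G+C\sqrt\Phi\le C\mathcal G/a.\qedhere
\]
\end{proof}

\begin{lemma}[Invariance of $\cT$]\label{inv}
If $r_0$ is small enough, depending on $\Lambda$, then every $\Lambda$-descent sequence that starts in $\cT$ stays in $\cT$.
\end{lemma}

\begin{proof}
Let $x\in\cT$ be a term of the sequence and let $x^+$ be the next term, with first coordinates $r$ and $r^+$. Put $a=\alpha_0(r)$ and $\mathcal G=|\nabla E(x)|$. By \eqref{D} and \eqref{e2},
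\begin{equation}\label{step}
|x^+-x|\le\Lambda\mathcal G\le C\Lambda a^2.
\end{equation}
By \eqref{e1} and $\dist(\pi(r),\cK)\to0$, we have $x^+\in\cN$ when $r_0$ is small. Also $E(x^+)\le E(x)<h(r_0)$. It remains to show that $E(x^+)<2h(r^+)$.

Since $\alpha_0$ is Lipschitz, \eqref{step} shows that, for small $r_0$, every $s$ between $r$ and $r^+$ satisfies
\begin{equation}\label{comp}
|\alpha_0(s)-a|\le a/20,\qquad0<s\le2r_0.
\end{equation}
As $h=\alpha_0^4$ and $\alpha_0$ is convex, it follows that
\begin{equation}\label{hplus}
h(r^+)\ge\tfrac34a^4,\qquad|h(r^+)-h(r)|\le5\Lambda\,\alpha_0'(2r_0)\,a^3\mathcal G.
\end{equation}

\textbf{Case 1.} $\Phi(x)\le a^4/4$. Then $E(x^+)\le E(x)\le\frac54a^4<2h(r^+)$.

\textbf{Case 2.} $\Phi(x)>a^4/4$. Then $a^3\le C\mathcal G$ by \eqref{e3}. Since $\alpha_0'(2r_0)\to0$ as $r_0\to0$, \eqref{hplus} gives $2|h(r^+)-h(r)|\le\Lambda^{-1}\mathcal G^2$ for small $r_0$. By \eqref{D},
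\[
E(x^+)-2h(r^+)\le E(x)-2h(r)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
Fix $r_0$ as in the two lemmas. Let $(x_k)$ be a $\Lambda$-descent sequence in $\cT$, and for $k\ge1$ let $r_k$ be the first coordinate of $x_k$. Since $E\ge0$ on $\cT$, \eqref{D} gives $\sum_k|\nabla E(x_k)|^2<\infty$. By \eqref{e3}, $\alpha_0(r_k)h'(r_k)\to0$. The function $\alpha_0h'$ is positive and increasing on $(0,\infty)$, so $r_k\to0$. By \eqref{e1}, $|x_k-\pi(r_k)|\to0$. Hence all accumulation points of $(x_k)$ lie in $\cK$.

For the converse, let $s$ lie between $r_k$ and $r_{k+1}$. Lemma \ref{alpha}(1), \eqref{step} and \eqref{comp} give
\[
|\gamma(s)-\gamma(r_k)|\le\frac{|\alpha(s)-\alpha(r_k)|+|\alpha_0(s)-\alpha_0(r_k)|}{\alpha_0(s)}\le\frac{|s-r_k|}{\alpha_0(s)}\le C\Lambda\,\alpha_0(r_k).
\]
The right side tends to zero. For each $j\ge1$, the intervals between $r_k$ and $r_{k+1}$ with $k\ge j$ cover $(0,r_j]$. Thus every cluster point of $\gamma$ at $0$ is an accumulation point of $(\gamma(r_k))$. By Lemma \ref{alpha}(2), every point of $\cK$ is an accumulation point of $(x_k)$.
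\end{proof}

\begin{proposition}\label{omega}
If the energy of a symmetric network \eqref{H} has a valley over $X$, then conclusion {\rm(ii)} of Theorem \ref{main} holds for this network.
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma \ref{flow} and $\cT$ from Proposition \ref{trace}. The set $\cK$ consists of critical points, so it lies in the interior of $Q$. Hence the open set $\cT\cap\operatorname{int}Q$ contains $\pi(r)$ for small $r>0$. If $v(0)$ belongs to it, then the accumulation set of $(v(k))$ is $\cK$, and $\sup_{k\le t\le k+1}|v(t)-v(k)|\to0$. Thus the $\omega$-limit set of $v$ is $\cK$. Finally, $u\mapsto v$ is a diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

We shall first produce a network whose reduced energy is constant near the origin, and then insert a small multiple of $V_X$. With $\nu_l$ from Lemma \ref{ridge}, put $S=\sum_l\nu_l\nu_l^{\top}$ and $\hat\nu_l=S^{-1/2}\nu_l$. Then
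\begin{equation}\label{frame}
\sum_{l=1}^L(\hat\nu_l\cdot y)^2=|y|^2\quad\text{for all }y\in\R^d,\qquad\text{and so }|\hat\nu_l|\le1.
\end{equation}

\begin{definition}\label{flat}
A two-layer network with activation $g_1$ is \emph{flat} if there are $\eta>0$, an integer $N_0\ge1$ and disjoint intervals $J_l=[\beta_l-2\eta,\beta_l+2\eta]\subset(0,\infty)$, $1\le l\le L$, such that:
\begin{itemize}
\item[(F1)] the reduced energy is constant on $\{|y|<\eta\}$;
\item[(F2)] for each $l\le L$, exactly $N_0$ neurons of the second layer have $(a_j,b_j)=(\hat\nu_l,\beta_l)$;
\item[(F3)] for $|y|<\eta$, the numbers $g_1^{-1}(v_*+y_i)$, and the numbers $s_j(y)$ for all other neurons of the second layer, lie outside $\bigcup_{l\le L}(J_l\cup(-J_l))$.
\end{itemize}
\end{definition}

\begin{lemma}\label{insert}
Consider a flat network with activation $g_1\in\cC$. Let $X\subset\R^m$ be a continuum in the closed unit ball, and let $K\ge1$ and $\varepsilon>0$. There is a sigmoid $g\in\cC$ such that $g-g_1$ is odd and supported in $\bigcup_{l\le L}(J_l\cup(-J_l))$, $\|g-g_1\|_{C^K}<\varepsilon$, and the energy of the network with the same $W$ and $I$ and with activation $g$ has a valley over $X$.
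\end{lemma}

\begin{proof}
Introduce $\xi$ by $y=\tau S^{1/2}\xi$, where $\tau>0$ is so small that $|\xi|<2$ implies $|y|<\eta$. Then $\hat\nu_l\cdot y=\tau\,\nu_l\cdot\xi$. With $f_l$ from Lemma \ref{ridge} and $\lambda>0$, set
\[
\Gamma(s)=\Gamma_1(s)-\lambda\sum_{l=1}^L\phi_\eta(|s|-\beta_l)\,f_l\Big(\frac{|s|-\beta_l}{\tau}\Big),\qquad g=\Gamma'.
\]
The sum is an even function in $\cC$, supported in the intervals $\pm J_l$. For small $\lambda$, the function $g$ is therefore a sigmoid, $g(0)=g_1(0)$, and $g-g_1$ has the stated properties.

Let $|\xi|<2$. By (F3) and \eqref{leg}, the only terms of \eqref{red} that change are those of the neurons in (F2). For these, $|\hat\nu_l\cdot y|<\eta$, so the cutoff equals $1$. By (F1), the new reduced energy is
\[
V(y)=\text{const}+\lambda N_0\sum_{l=1}^Lf_l(\nu_l\cdot\xi)=\text{const}+\lambda N_0V_X(\xi).
\]
Complete $\xi$ to affine coordinates by $\zeta=\big((v_{i\sigma}-\bar v_i)_{i\le d,\,\sigma\ge2},(z_j)_j\big)$, and let $\zeta^*(\xi)=\big(0,(g(s_j(y)))_j\big)$. Then Lemma \ref{split} gives \eqref{normal}.
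\end{proof}

To find a flat network near $g_0$, we must cancel the nonlinear terms of \eqref{red}. The neurons of the second layer all enter with the same sign, so only positive coefficients are available. The following lemma is a positive-coefficient version, for Taylor polynomials, of the approximation theorem for non-polynomial activations \cite{LLPS}.

\begin{lemma}\label{cone}
Let $g_0$ be a sigmoid, let $F\subset\R$ be finite and let $k_0\ge2$. If $f$ is smooth near $0$ and $f''(0)>0$, then there are finitely many $c_j>0$, $t_j\in\R$ and $b_j\in\R\setminus F$, and an affine function $P$, such that
\[
f(x)=\sum_jc_j\,\Gamma_0(b_j+t_jx)+P(x)+O(|x|^{k_0+1})\qquad\text{as }x\to0.
\]
\end{lemma}

\begin{proof}
The derivatives of orders $2,\dots,k_0$ of $x\mapsto\Gamma_0(b+tx)$ at $0$ form the vector $\big(t^kg_0^{(k-1)}(b)\big)_{k=2}^{k_0}$. Let $\mathcal Z\subset\R^{k_0-1}$ be the convex cone generated by these vectors for $t\in\R$ and $b\notin F$. Suppose that $(\lambda_k)\ne0$ defines a linear functional that is nonnegative on $\mathcal Z$:
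\[
\sum_{k=2}^{k_0}\lambda_kt^kg_0^{(k-1)}(b)\ge0\qquad\text{for all }t\in\R,\ b\notin F.
\]
Let $k$ be the largest index with $\lambda_k\ne0$. Letting $t\to+\infty$ and using continuity in $b$, we obtain $\lambda_kg_0^{(k-1)}\ge0$ on $\R$.

Suppose that $k\ge3$. The forward difference of order $k-3$ of $\lambda_kg_0$, with any positive step, is then convex. It is also bounded, and hence constant. Differentiating twice and letting the step tend to zero in the difference quotient gives $g_0^{(k-1)}=0$. Thus $g_0$ is a bounded polynomial, which contradicts $g_0'>0$.

Consequently $k=2$ and $\lambda_2>0$. By the separation theorem, the closure of $\mathcal Z$ is the half-space on which the first coordinate is nonnegative. A convex set in finite dimensions contains the interior of its closure. Hence $(f^{(k)}(0))_{k=2}^{k_0}\in\mathcal Z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
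We take $\cC=C^\infty$. After shrinking $J$ and $\varepsilon$, we may assume that $J$ is bounded and that $g_0'>\varepsilon$ on $J\cup(-J)$.

\textbf{Step 1.} Cancellation up to order $K+1$.

Let $v_*=g_0(0)$, and let $\hat\nu_{L+1},\dots,\hat\nu_{L+d}$ be the standard basis of $\R^d$. Choose distinct points $\beta_1,\dots,\beta_{L+d}\in J$ and put $F=\{\pm\beta_l:l\le L+d\}$. Fix $A>\max_lg_0'(\beta_l)$ and an integer $N_1$ with $N_1G_0''(v_*)>2A$. For $x$ near $0$, define
\[
\psi_l(x)=\begin{cases}\frac A2x^2,&l\le L,\\[2pt] N_1G_0(v_*+x)-\frac A2x^2,&l>L.\end{cases}
\]
By \eqref{frame}, for small $y$,
\begin{equation}\label{sum}
\sum_{l=1}^{L+d}\psi_l(\hat\nu_l\cdot y)=N_1\sum_{i=1}^dG_0(v_*+y_i).
\end{equation}
Moreover $\psi_l''(0)\ge A>\Gamma_0''(\beta_l)$. Lemma \ref{cone} therefore gives $c_{lj}>0$, $t_{lj}\in\R$, $b_{lj}\notin F$ and affine functions $P_l$ such that
\begin{equation}\label{rho}
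\rho_l(x):=\psi_l(x)-\Gamma_0(\beta_l+x)-\sum_jc_{lj}\,\Gamma_0(b_{lj}+t_{lj}x)-P_l(x)
\end{equation}
is $O(|x|^{K+2})$. By the Leibniz rule, $\|\phi_\eta\rho_l\|_{C^{K+1}}=O(\eta)$ as $\eta\to0$.

Fix $\eta>0$ so small that the following hold.
\begin{itemize}
\item[(a)] The functions $\rho_l$ are defined near $[-2\eta,2\eta]$, and $\|\phi_\eta\rho_l\|_{C^{K+1}}<\varepsilon/2$.
\item[(b)] The intervals $J_l=[\beta_l-2\eta,\beta_l+2\eta]$, $l\le L+d$, are disjoint and lie in $J$.
\item[(c)] For $|x|\le\eta$, the numbers $g_0^{-1}(v_*+x)$ and $b_{lj}+t_{lj}x$ lie outside all the intervals $\pm J_1,\dots,\pm J_{L+d}$.
\end{itemize}
Here $\|f\|_{C^K}=\max_{k\le K}\sup|f^{(k)}|$. Keeping $\eta$ fixed, we now replace the $c_{lj}$ by nearby positive rational numbers and redefine $\rho_l$ by \eqref{rho}. Properties (a)--(c) persist. Let $N_0$ be a common denominator of the $c_{lj}$.

\textbf{Step 2.} Construction of a flat network.

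We absorb the remainders $\rho_l$ into the activation by setting
\[
\Gamma_1(s)=\Gamma_0(s)+\sum_{l=1}^{L+d}(\phi_\eta\rho_l)(|s|-\beta_l),\qquad g_1=\Gamma_1'.
\]
By (a) and (b), $g_1-g_0$ is odd, has compact support in $J\cup(-J)$, and has $C^K$ norm less than $\varepsilon/2$. In particular $g_1$ is a sigmoid.

Consider the two-layer network with activation $g_1$ and $N=N_0N_1$ whose second layer contains, for each $l\le L+d$, $N_0$ neurons with data $(\hat\nu_l,\beta_l)$ and, for each $j$, $N_0c_{lj}$ neurons with data $(t_{lj}\hat\nu_l,b_{lj})$. Let $|y|<\eta$ and $x_l=\hat\nu_l\cdot y$, so that $|x_l|<\eta$. By (c) and \eqref{rho}, the sum over the second layer in \eqref{red} equals
\[
N_0\sum_l\Big(\Gamma_0(\beta_l+x_l)+\rho_l(x_l)+\sum_jc_{lj}\Gamma_0(b_{lj}+t_{lj}x_l)\Big)=N_0\sum_l\big(\psi_l(x_l)-P_l(x_l)\big).
\]
By (c) and \eqref{leg}, $G_1(v_*+y_i)=G_0(v_*+y_i)$. Thus \eqref{sum} shows that the reduced energy is
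\[
V(y)=N_0\sum_lP_l(\hat\nu_l\cdot y)-\ell\cdot y.
\]
Choose $\ell$ so that this affine function is constant. Then (F1) holds. Condition (F2) holds because $b_{lj}\notin F$, and (F3) follows from (b) and (c). The network is therefore flat. Its matrix $W$ is symmetric with zero diagonal, and $n$, $W$ and $I$ do not depend on $X$.

\textbf{Step 3.} Non-convergence.

Given $X$, dilate it into the unit ball and apply Lemma \ref{insert} with $\varepsilon/2$ in place of $\varepsilon$. The resulting sigmoid $g$ satisfies (i), and the energy has a valley over the dilated copy of $X$. Proposition \ref{omega} gives (ii).
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proof2}

For the convergence statements we use three known results. The structures below are expansions of the real field, and definability allows real parameters.
\begin{itemize}
\item[(R1)] (Kurdyka \cite[Theorem 1]{Kur}.) Let $f$ be a positive $C^1$ function on a bounded open subset of $\R^n$, definable in an o-minimal structure. There are $c,\rho>0$ and a positive, strictly increasing $C^1$ function $\Psi$ on $(0,\rho)$ such that $\Psi'(f)|\nabla f|\ge c$ wherever $f<\rho$.
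\item[(R2)] (Rolin, Speissegger and Wilkie \cite{RSW}.) If $C^M$ is quasianalytic, the restrictions of its members to compact intervals are definable in an o-minimal structure.
\item[(R3)] (Le Gal \cite{LeGal}.) The functions in $C^\infty([0,1])$ that are definable in some o-minimal structure form a residual set.
\end{itemize}
The next lemma is the finite length argument of \cite{Loj,Kur,FT}.

\begin{lemma}\label{tame}
Let $g$ be a sigmoid such that, for every integer $k\ge1$, the restriction of $\Gamma$ to $[-k,k]$ is definable in some o-minimal structure. Then $g$ is absolutely stable.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{grad}. We may assume that $v(0)\in Q$. Take $k>s_0$. The restriction of $E$ to $U=g((-k,k))^n$ is definable, because derivatives and inverses of definable functions are definable. Let $E_\infty=\lim_{t\to\infty}E(v(t))$ and $f=E-E_\infty$. If $f(v(t))=0$ for some $t$, then $v$ is constant from that time on. Otherwise, apply (R1) on $\{x\in U:f(x)>0\}$. For large $t$,
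\[
-\frac{d}{dt}\Psi(f(v))=\Psi'(f(v))\,\nabla E\cdot B\nabla E\ge c|\nabla E(v)|\ge c|\dot v|.
\]
Since $\Psi>0$, the function $|\dot v|$ is integrable. Hence $v(t)$ converges in $Q$, and so $u(t)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) If $C^M$ is quasianalytic, its sigmoids are absolutely stable by (R2) and Lemma \ref{tame}.

Suppose that it is not, and take $\cC=C^M$. Define $g_1$ by $g_1(0)=0$ and
\[
g_1'(s)=\phi_{10L}(s)+\big(1-\phi_{10L}(s)\big)e^{-s^2}.
\]
This is an odd sigmoid in $\cC$, and $g_1(s)=s$ for $|s|\le10L$. Consider the two-layer network with $N=1$, with $L$ neurons $(a_l,b_l)=(\hat\nu_l,5l)$ in the second layer, and with $\ell=-\sum_l5l\,\hat\nu_l$. For $|y|<1$, its reduced energy is
\[
V(y)=\frac12|y|^2-\frac12\sum_{l=1}^L(5l+\hat\nu_l\cdot y)^2-\ell\cdot y,
\]
which is constant by \eqref{frame}. The network is thus flat, with $\eta=1$, $N_0=1$ and $\beta_l=5l$. It has $d+L=10m+5$ neurons. Lemma \ref{insert} and Proposition \ref{omega} complete the proof of (1).

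(2) The bounded smooth functions form a complete space for the metric
\[
\sum_{j\ge0}2^{-j}\min\{1,\sup|g^{(j)}-\tilde g^{(j)}|\}.
\]
The set $\cS$ is a $G_\delta$ in this space, so it is a Baire space. The sigmoids that are not absolutely stable are dense by Theorem \ref{main}.

Fix $k\ge1$. Let $\mathcal R_k$ be the set of functions in $C^\infty([-k,k])$ whose primitives are definable in some o-minimal structure. The map $f\mapsto(f(0),f')$ identifies $C^\infty([-k,k])$ with $\R\times C^\infty([-k,k])$. By (R3), $\R\times\mathcal R_k$ is residual in this product. By the Kuratowski--Ulam theorem, $\mathcal R_k$ is residual.

The restriction map $\cS\to C^\infty([-k,k])$ is continuous. It is also open: by Seeley's theorem \cite{Seeley}, a small perturbation on $[-k,k]$ extends to a small perturbation supported in $[-k-1,k+1]$, and this preserves $g'>0$. The preimage of a residual set under a continuous open map is residual. Intersecting the preimages of the sets $\mathcal R_k$ and applying Lemma \ref{tame} proves (2).
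\end{proof}

\section{Applications}\label{appl}

Proposition \ref{trace} uses only the shape of the energy and the inequalities \eqref{D}, so it applies to other network models. In this section $X$ has more than one point, and $(g,W,I)$ is one of the two-layer networks constructed for Theorem \ref{main} or Theorem \ref{sharp}(1).

\subsection*{Discrete-time networks}
The discrete-time Hopfield network is governed by the update
\begin{equation}\label{update}
v_i\longleftarrow g\Big(\sum_jw_{ij}v_j+I_i\Big).
\end{equation}
The \emph{sequential} iteration consists of sweeps, in each of which all neurons are updated once, one after another. In the \emph{parallel} iteration all neurons are updated at the same time. Marcus and Westervelt \cite{MW} used a Lyapunov function to show that the parallel iteration is attracted to fixed points and cycles of length two. Koiran \cite{Koiran} proved, under additional hypotheses on the network, that the sequential iteration converges to a fixed point and that the parallel iteration converges to a fixed point or to a cycle of length two. For smooth sigmoids some such hypothesis is necessary.

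\begin{proposition}\label{discrete}
There is a nonempty open set of initial states for which the following hold.
\begin{itemize}
\item[(i)] In the sequential iteration, with any order in each sweep, the states at the ends of the sweeps have $\cK$ as their accumulation set.
\item[(ii)] In the parallel iteration, the states at even times do not converge. Hence the orbit tends neither to a fixed point nor to a cycle of length two.
\end{itemize}
\end{proposition}

\begin{proof}
The cube $Q$ is invariant under \eqref{update}. Consider one sweep from $v^0\in Q$, and number the neurons in the order of updating. Let $v^i$ be the state after the $i$th update, and let $\Delta=v^n-v^0$. Since $w_{ii}=0$, we have $\partial_iE(v^i)=0$, and $\partial_i^2E=G''(v_i)\ge c$ on $Q$. Therefore
\[
E(v^{i-1})-E(v^i)\ge\frac c2\Delta_i^2,\qquad|\partial_iE(v^0)|=|\partial_iE(v^0)-\partial_iE(v^i)|\le C|\Delta|.
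\]
Summing over $i$ gives $E(v^0)-E(v^n)\ge c|\nabla E(v^0)|^2$. Moreover,
\[
c|\Delta_i|\le|\partial_iE(v^{i-1})|\le|\nabla E(v^0)|+C\sum_{j<i}|\Delta_j|,
\]
so $|\Delta|\le C|\nabla E(v^0)|$ by induction on $i$. Thus the states at the ends of the sweeps form a $\Lambda$-descent sequence, with $\Lambda$ independent of the orders. By Proposition \ref{trace}, (i) holds on an open set $\mathcal O=\cT\cap\operatorname{int}Q$ that contains $\pi(r)$ for small $r>0$.

For (ii), write the state at time $k$ as $(v^{\rm I}(k),v^{\rm II}(k))$, according to the two layers, and put $x_k=(v^{\rm I}(2k),v^{\rm II}(2k+1))$. There are no connections inside a layer. Hence $x_{k+1}$ is obtained from $x_k$ by a sweep through the first layer and then the second. The point $x_0$ depends continuously on the initial state. It equals the initial state when that state is $\pi(r)$, because $z_j=g(s_j(y))$ there. So the initial states in $\mathcal O$ for which $x_0\in\mathcal O$ form a nonempty open set. For these, (i) shows that the accumulation set of $(v^{\rm I}(2k))$ is the projection of $\cK$ to the first layer. This projection is an injective affine image of $X$, so it has more than one point.
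\end{proof}

\subsection*{Competitive networks}
Cohen and Grossberg \cite{CG} considered systems of the form
\begin{equation}\label{CGeq}
\dot x_i=a_i(x_i)\Big(b_i(x_i)-\sum_kc_{ik}\,d_k(x_k)\Big),\qquad x_i>0,
\end{equation}
with $a_i>0$, with nonnegative increasing functions $d_k$, and with $c_{ik}=c_{ki}\ge0$. All interactions in \eqref{CGeq} are inhibitory. This sign condition does not restore convergence.

\begin{proposition}\label{compet}
There is a system \eqref{CGeq} with $c_{ik}=c_{ki}>0$ and with $a_i,b_i,d_k$ smooth on $(0,\infty)$ for which a nonempty open set of solutions has $\omega$-limit set homeomorphic to $X$.
\end{proposition}

\begin{proof}
Take $(g,W,I)$ with $g$ odd, so that $G$ is even. Let $\mathbf 1$ be the $2n\times2n$ matrix of ones, fix $\kappa>\max|w_{ij}|$, and consider the network with activation $g$ and
\[
\widetilde W=\frac12\begin{pmatrix}W&-W\\-W&W\end{pmatrix}-\kappa\mathbf 1,\qquad\widetilde I=(I,-I).
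\]
The matrix $\widetilde W$ is symmetric and all its entries are negative. Write the outputs as $(s+v,s-v)$ with $v,s\in\R^n$. The energy is
\[
\widetilde E=2E(v)+\sum_i\big(G(v_i+s_i)+G(v_i-s_i)-2G(v_i)\big)+2\kappa\Big(\sum_is_i\Big)^2.
\]
Near $\cK\times\{0\}$, the difference $\widetilde E-2E(v)$ is comparable to $|s|^2$. Adjoining $s$ to the coordinates $\zeta$, we see that $\widetilde E$ has a valley over $X$. Thus Proposition \ref{omega} applies. The substitution $x_i=e^{u_i}$ puts this network in the form \eqref{CGeq}, with $c_{ik}=-\widetilde w_{ik}$ and
\[
a_i(x)=x,\qquad d_k(x)=g(\log x)+\sup g,\qquad b_i(x)=-\log x+\widetilde I_i+(\sup g)\sum_kc_{ik}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony and B. Andrews, Convergence of the iterates of descent methods for analytic cost functions, \emph{SIAM J. Optim.} 16 (2005), 531--547.

\bibitem{BWXZZ} X. Bai, Z.-A. Wang, X. Xu, K. Zhang and M. Zhou, Non-convergence of the principal eigenvalue of elliptic operators for large advection, arXiv:2507.04418.

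\bibitem{BM} E. Bierstone and P. D. Milman, Resolution of singularities in Denjoy--Carleman classes, \emph{Selecta Math. (N.S.)} 10 (2004), 1--28.

\bibitem{CG} M. A. Cohen and S. Grossberg, Absolute stability of global pattern formation and parallel memory storage by competitive neural networks, \emph{IEEE Trans. Systems Man Cybernet.} 13 (1983), 815--826.

\bibitem{FT01} M. Forti and A. Tesi, A new method to analyze complete stability of PWL cellular neural networks, \emph{Internat. J. Bifur. Chaos} 11 (2001), 655--676.

\bibitem{FT} M. Forti and A. Tesi, Absolute stability of analytic neural networks: an approach based on finite trajectory length, \emph{IEEE Trans. Circuits Syst. I} 51 (2004), 2460--2469.

\bibitem{Hirsch} M. W. Hirsch, Convergent activation dynamics in continuous time networks, \emph{Neural Networks} 2 (1989), 331--349.

\bibitem{Hop} J. J. Hopfield, Neurons with graded response have collective computational properties like those of two-state neurons, \emph{Proc. Natl. Acad. Sci. USA} 81 (1984), 3088--3092.

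\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Koiran} P. Koiran, Dynamics of discrete time, continuous state Hopfield networks, \emph{Neural Comput.} 6 (1994), 459--468.

\bibitem{Kosko} B. Kosko, Bidirectional associative memories, \emph{IEEE Trans. Systems Man Cybernet.} 18 (1988), 49--60.

\bibitem{Kur} K. Kurdyka, On gradients of functions definable in o-minimal structures, \emph{Ann. Inst. Fourier} 48 (1998), 769--783.

\bibitem{LeGal} O. Le Gal, A generic condition implying o-minimality for restricted $C^\infty$-functions, \emph{Ann. Fac. Sci. Toulouse Math. (6)} 19 (2010), 479--492.

\bibitem{LLPS} M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, \emph{Neural Networks} 6 (1993), 861--867.

\bibitem{Loj} S. {\L}ojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, \emph{Seminari di Geometria 1982--1983}, Univ. Bologna, 1984, 115--117.

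\bibitem{MW} C. M. Marcus and R. M. Westervelt, Dynamics of iterated-map neural networks, \emph{Phys. Rev. A} 40 (1989), 501--504.

\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{PS} P. Pol\'a\v{c}ik and F. Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, \emph{J. Differential Equations} 186 (2002), 586--610.

\bibitem{RSW} J.-P. Rolin, P. Speissegger and A. J. Wilkie, Quasianalytic Denjoy--Carleman classes and o-minimality, \emph{J. Amer. Math. Soc.} 16 (2003), 751--777.

\bibitem{Seeley} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{Seung} H. S. Seung, How the brain keeps the eyes still, \emph{Proc. Natl. Acad. Sci. USA} 93 (1996), 13339--13344.

\bibitem{Vak} S. Vakulenko, Complexit\'e dynamique des r\'eseaux de Hopfield, \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 639--642.

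\end{thebibliography}

\end{document}
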